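# Simple Drawings of k-Planar Graphs with Polynomially Many Crossings per Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $k$-planar if it can be drawn with at most $k$ crossings on each edge. For $k\ge4$, every such drawing may be forced to contain two edges that meet twice. Let $f(k)$ be the number of crossings per edge that suffices for every $k$-planar graph when any two edges may meet at most once. Hoffmann, Liu, Reddy and Tóth [GD 2020] proved $f(k)=O(k^{3/2}3^k)$, and it remained open whether $f$ is polynomial. We show that it is: $f(k)=O(k^{29})$, and a suitable drawing can be computed in polynomial time. The proof reroutes the edges in bundles along frame trees. We also show that $f(k)\ge\lfloor(5k-4)/3\rfloor$ for $k\ge4$.

**Keywords.** $k$-planar graph, simple drawing, local crossing number, rerouting

## 1 Introduction

We consider the cost of making a drawing of a graph simple. A drawing is ***simple*** if any two edges have at most one common point, which may be a crossing or an endpoint. It is ***$k$-plane*** if every edge has at most $k$ crossings, and a graph with such a drawing is ***$k$-planar***.

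If two edges meet twice, one of them can be rerouted along the other so that the total number of crossings drops. However, third edges may gain crossings, and these gains can accumulate. Let $f(k)$ be the least integer such that every $k$-planar graph has a simple $f(k)$-plane drawing.

Pach, Radoičić, Tardos and Tóth [10] showed that $f(k)=k$ for $k\le3$, and that this fails for $k=4$. Schaefer [12] asked whether $f(k)$ is always finite. Hoffmann, Liu, Reddy and Tóth [9] proved that it is, with $f(k)=O(k^{3/2}3^k)$ and $f(4)\le8$. Whether the dependence on $k$ is polynomial was left open. We answer this question in the affirmative.

One step of our proof resembles a technique of Brand et al. [2] for reconfiguring embedded forests on surfaces. They fix a *frame tree* and reroute all curves that use a discarded part of the drawing as a parallel bundle along this tree. In their setting each round of rerouting may triple the bundles. We cover the drawing with many thin frame trees, chosen so that three rounds suffice for every edge. Making travel along the frames cheap then yields a metric whose shortest paths form the required drawing.

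**Related Work.** The bound in [9] also comes from rerouting inside the planarization of the given drawing. There each edge keeps a route of length $O(k)$, but exponentially many nodes can lie within that distance of a given node. We change the metric so that only polynomially many do.

Our frames come from an adaptation of the *buffered cop decomposition* of Chang, Conroy, Le, Milenković, Solomon and Than [3]. It builds on decompositions along shortest paths [1, 8], and the creation and trimming steps below follow its pattern. Our buffers consist of pieces of edges instead of metric neighborhoods.

Closely related partitions for systems of curves were constructed by Davies [6] and by Chang, Conroy, Tan and Zheng [4] to approximate string graphs by planar graphs. We give a self-contained construction that needs less than theirs and gives an explicit exponent. Strip systems are due to Chang, Erickson and Xu [5]. The exchange argument in Phase 3 is standard in wire ordering and edge bundling [7, 11].

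Table 1 summarizes the results.

**Table 1.** Bounds on $f(k)$, and the open problems of Section 5.

| | Previously | This paper |
|---|---|---|
| Upper bound | $O(k^{3/2}3^k)$ [9] | $O(k^{29})$, Theorem 1 |
| Lower bound, $k\ge4$ | $k+1$ [9, 10] | $\lfloor(5k-4)/3\rfloor$, Theorem 7 |
| Exact order of growth | | Open Problem 1 |
| Other surfaces | | Open Problem 2 |

## 2 Preliminaries

Graphs are finite and have no loops or parallel edges. In a ***drawing***, the vertices are distinct points of the plane, and each edge is a simple arc that contains no vertex other than its endpoints. Two edges have finitely many common points. Each of these is a common endpoint or a proper crossing, and no three edges cross at one point. We study the following problem.

> **Drawing Simplification**
>
> **Input.** A $k$-plane drawing $\mathcal D$ of a graph $G$, where $k\ge1$.
>
> **Task.** Find a simple drawing of $G$ with few crossings on every edge.

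Put $K=2k+1$. The crossings of $\mathcal D$ cut each edge into at most $k+1$ pieces. Place a ***node*** on every crossing and one node inside every piece. The nodes on an edge form a path with at most $K$ nodes, the ***strand*** of that edge. A ***stretch*** is a subpath of a strand, possibly a single node.

The union of all strands is the ***network*** $N$, and we call its edges ***links***. It is a simple plane graph of maximum degree at most $4$, and every node lies on at most two strands.

The vertices of $G$ are not nodes of $N$. Let $N^+$ be the plane graph obtained by adding them, together with the two ***end links*** that join each strand to the endpoints of its edge. Every node is adjacent to at most two vertices of $G$.

A ***route*** for an edge $uv$ is a path from $u$ to $v$ in $N^+$ that contains no other vertex of $G$. A family of routes is ***consistent*** if any two routes that both contain $x$ and $y$ have the same subpath between $x$ and $y$. Here $x$ and $y$ may be nodes or vertices.

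A ***strip system*** of $N^+$ decomposes a thin neighborhood of $N^+$ into disks and strips. There is one disk around each node and each vertex, and one strip along each link, joining the disks of its two ends.

## 3 Simplifying a k-Plane Drawing

**Theorem 1.** *Every graph $G$ with a $k$-plane drawing $\mathcal D$ has a simple drawing with $O(k^{29})$ crossings on each edge. The new drawing keeps the vertex positions and lies in an arbitrarily small neighborhood of $\mathcal D$. It can be computed in time polynomial in the size of the planarization of $\mathcal D$.*

We may assume that $\mathcal D$ has a crossing, so that $N$ has at least three nodes. The algorithm has three phases.

- **Phase 1.** Partition $N$ into thin territories, each with a frame tree, so that every strand can be rerouted along at most seven frames.
- **Phase 2.** Charge a high cost for changing territory, and give every edge its cheapest route.
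- **Phase 3.** Draw the routes as bundles in a strip system.

### Phase 1. Cover the network with frame trees

Given a partition of the nodes, call a link of $N$ ***inner*** if its ends lie in the same part, and a ***border link*** otherwise.

**Lemma 2.** *The nodes of $N$ can be partitioned in polynomial time into sets, called **territories**, with the following properties.*

**(a)** *The two ends of every strand are joined by a walk in $N$ with at most $6$ border links and at most $119K$ inner links.*

**(b)** *For every node $x$ and integer $\ell\ge0$, at most $(2\ell+12K+1)(2K)^3$ nodes can be reached from $x$ by a walk of at most $\ell$ inner links.*

*Proof.* Extend $N$ to a plane triangulation $T$ on the same nodes by adding ***virtual*** links. These may run over vertices of $G$, and no route will use them. The links of $N$ are called ***real***. Real links have weight $1$ and virtual links have weight $|V(N)|$. In this proof, "adjacent" and "connected" refer to $T$.

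**Step 1: Construct the territories.** We assign nodes to territories recursively, and an assigned node never changes its territory. Territories are ordered by their time of creation. Each territory will have at most two older territories as its ***guardians***.

A ***region*** is a component of the subgraph of $T$ induced by the unassigned nodes. Each region $R$ carries a list $L(R)$ of territories. We start with the region $V(T)$ and the empty list.

Processing $R$ assigns some of its nodes, possibly none. The components of the rest of $R$ become its children, so the regions form a rooted tree. A node outside $R$ that is adjacent to $R$ was assigned when a proper ancestor of $R$ was processed. We maintain three invariants.

- **(I1)** Every territory is connected.
- **(I2)** At most two territories are adjacent to $R$, and they belong to $L(R)$. If there are two, they are adjacent to each other.
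- **(I3)** We have $|L(R)|\le3$. Of any two members of $L(R)$, the older is a guardian of the younger.

A region $R$ is processed by one of two operations.

*Creation.* This applies if every member of $L(R)$ is adjacent to $R$, so that $|L(R)|\le2$. We choose nodes $p,q\in R$ as follows.

- If $L(R)$ is empty, let $p=q$ be any node of $R$.
- If $L(R)=\{A\}$, let $p=q$ be a node of $R$ adjacent to $A$.
- If $L(R)=\{A,B\}$, choose two distinct faces of $T$ that each have one corner in $R$, one in $A$ and one in $B$. Let $p$ and $q$ be their corners in $R$.

Two such faces exist. Mark all links between $R$ and $A$. The sets $R,A,B$ are connected and pairwise adjacent, so some cycle contains exactly one marked link. On each side of this cycle, some face therefore has an odd number of marked links. All neighbors of $R$ lie in $R\cup A\cup B$, so such a face has one corner in each of the three sets.

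Create a new territory $W$ consisting of the nodes of a minimum-weight path from $p$ to $q$ in $T[R]$. This path is the ***spine*** of $W$. The region $R_W:=R$ is the ***home*** of $W$, and the members of $L(R)$ are its guardians. Every child of $R$ receives the list $L(R)\cup\{W\}$.

Invariants (I1) and (I3) clearly persist. For (I2), note that $W$ is adjacent to every member of $L(R)$. It remains to show that, when $L(R)=\{A,B\}$, no child $C$ is adjacent to both $A$ and $B$.

Suppose that $C$ is such a child. Since $R$ is connected, $C$ is also adjacent to $W$. Place new nodes $t_1,t_2$ in the two chosen faces and join each to the corners of its face. Then $\{t_1\},\{t_2\},C$ and $A,B,W$ form a $K_{3,3}$ minor in a planar graph, a contradiction.

*Trimming.* This applies if some $X\in L(R)$ is not adjacent to $R$. Choose one such $X$. We say that $R$ is ***trimmed for $X$***.

Let $\mathcal Y$ be the set of territories that are adjacent to $R$ and younger than $X$. A ***fragment*** is a maximal stretch contained in $R$. For $Y\in\mathcal Y$, let $F_Y$ be the set of fragments whose strand continues, at one of the fragment's ends, directly to a node of $Y$. We assign precisely the set $U$ of all nodes on these fragments. If $\mathcal Y$ is empty, then so is $U$.

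- If $\mathcal Y=\{Y\}$, assign $U$ to $Y$.
- If $\mathcal Y=\{Y,Z\}$ with $Y$ older than $Z$, proceed in three stages.
  1. Assign all fragments of $F_Y$ to $Y$.
  2. Assign to $Z$ all fragments of $F_Z$ that share no node with a fragment of $F_Y$.
  3. Run a breadth-first search in $N[U]$ from all nodes assigned in the first two stages. Give each remaining node the territory of its predecessor.

Every node left for the third stage lies on a fragment of $F_Z$ that meets a fragment of $F_Y$. The search therefore reaches it within fewer than $K$ steps.

Every child of $R$ receives the list $L(R)\setminus\{X\}$. The territories stay connected, and a child is adjacent only to territories that were adjacent to $R$. Hence the invariants persist.

Each creation assigns a node and each trimming shortens a list, so the recursion ends in polynomial time. A territory $W$ enters lists only at its creation, and after leaving the lists along a branch of the region tree it never returns. In particular, $W\subseteq R_W$. From now on, territories have their final extent unless stated otherwise.

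**Step 2: Show that the territories are thin.**

**Claim 3.** *Let $x$ be a node of a territory $W$.*

*(i) Some path in $N[W]$ with at most $4K$ links joins $x$ to the spine of $W$.*

*(ii) Some walk in $N[R_W]$ made of at most three stretches joins $x$ to the spine of $W$.*

*Proof of the claim.* Suppose that $x$ joined $W$ when a region $R$ was trimmed. Call a node ***earlier*** if it is adjacent to $R$ and belonged to $W$ before this trimming. The construction gives two facts.

- A path in $N[W]$ with at most $2K$ links joins $x$ to an earlier node. It follows the search tree, if necessary, and then one fragment.
- A walk inside $R_W$ made of at most two stretches joins $x$ to an earlier node. One stretch suffices unless $W$ is the older of two members of $\mathcal Y$.

For the second fact, a node assigned to $Z$ lies on a fragment of $F_Z$. A node assigned to $Y$ lies on a fragment of $F_Y$, or on a fragment that meets one.

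An earlier node lies on the spine, or it joined $W$ in the trimming of a proper ancestor of $R$. We can therefore iterate either fact until we reach the spine.

All trimmings used in one such iteration lie on one branch of the region tree, so they are for distinct territories. By (I3), each of these is a guardian of $W$. Hence at most two trimmings are used, which proves (i).

If two are used, then the list of the higher of the two regions contains $W$ and both its guardians. By (I3) it contains nothing else, so one stretch suffices there. This proves (ii). ◁

The spine has minimum weight in $T[R_W]$, and a virtual link outweighs every path of real links. This gives the following property.

> **(S)** If a walk with $\ell$ links in $N[R_W]$ joins two nodes of the spine of $W$, then the spine between them has at most $\ell$ links, all of them real.

We can now prove (b). For each node $y\in W$, let $a(y)$ be a spine node given by Claim 3(ii). If $y$ can be reached from $x\in W$ by at most $\ell$ inner links, then a walk in $N[R_W]$ with at most $\ell+6K$ links joins $a(x)$ to $a(y)$. By (S), there are at most $2(\ell+6K)+1$ possibilities for $a(y)$.

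One stretch leads from a given node to at most $2K$ nodes. Each value of $a(y)$ thus accounts for at most $(2K)^3$ nodes $y$, and (b) follows.

**Step 3: Determine which territories a stretch can meet.**

**Claim 4.** *Let $Q$ be a stretch, and let $X$ be the oldest territory that meets $Q$. Then $Q\subseteq R_X$, and $X$ is a guardian of every other territory that meets $Q$.*

*Proof of the claim.* Nodes outside $R_X$ that are adjacent to $R_X$ belong to territories older than $X$. Since $Q$ meets $X\subseteq R_X$ and avoids those territories, $Q\subseteq R_X$.

Let $y\in Q$ belong to a territory $W\ne X$. The homes $R_W$ and $R_X$ both contain $y$, and $W$ is younger. Hence $R_W$ is a proper descendant of $R_X$.

Suppose that $X$ is not a guardian of $W$, that is, $X\notin L(R_W)$. Then some region $R$ strictly between $R_X$ and $R_W$ was trimmed for $X$. This region was not adjacent to $X$, and none of its nodes is ever assigned to $X$.

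Walk along $Q$ from $y\in R$ towards a node of $X$, and let $w$ be the first node outside $R$. When $R$ was trimmed, $w$ belonged to a territory $Y$ adjacent to $R$. So $Y\ne X$, and $Y$ is younger than $X$ because it meets $Q$.

The fragment of this strand through $y$ was therefore in $F_Y$, and $y$ was assigned during that trimming. This contradicts $y\in R_W$. ◁

**Step 4: Reroute the strands along frame trees.** The ***frame tree*** of a territory $W$ consists of its spine and a breadth-first forest of $N[W]$ rooted at the spine nodes. By Claim 3(i), this forest spans $W$ and has depth at most $4K$.

Suppose that $x,y\in W$ are joined by a stretch inside $R_W$. Their roots on the spine are then joined in $N[R_W]$ by a walk with at most $4K+K+4K=9K$ links. By (S), the path from $x$ to $y$ in the frame tree has at most $17K$ links, all of them real and inner. Call it a ***frame path***.

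To reroute a stretch $Q$, let $X$ be the oldest territory that meets it. Let $x$ and $y$ be the first and last nodes of $X$ on $Q$. By Claim 4, we can replace the part of $Q$ from $x$ to $y$ by a frame path of $X$. Then we recursively reroute the stretch before $x$ and the stretch after $y$, if they exist.

Say that a stretch is ***$j$-guarded*** if there are $j$ territories that avoid it and are guardians of every territory that meets it. Every strand is $0$-guarded. If $Q$ is $j$-guarded, then by Claim 4 the two remaining stretches are $(j+1)$-guarded. No stretch is $3$-guarded, since a territory has at most two guardians.

The recursion therefore has at most three levels. It replaces a strand by at most $1+2+4=7$ frame paths, with consecutive ones joined by single links. This walk has at most $6$ border links and at most $7\cdot17K=119K$ inner links, which proves (a). ∎

### Phase 2. Give every edge its cheapest route

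The walks from Lemma 2(a) need not be consistent with each other. We use them only to bound the cost of the cheapest routes.

**Lemma 5.** *One can compute in polynomial time a consistent family of routes, one for each edge of $G$, such that each route shares a node of $N$ with $O(k^{29})$ other routes.*

*Proof.* Give end links base cost $0$, inner links base cost $1$, and border links base cost $120K$. Number the links of $N^+$ by $1,2,\dots$, and add $2^{-i}$ to the cost of the $i$-th link. Then all costs are positive, and paths with different link sets have different costs. The added amounts sum to less than $1$. For each edge $e$, let $P_e$ be its cheapest route.

**Consistency.** Suppose that two routes have different subpaths between $x$ and $y$. The interiors of both subpaths contain only nodes of $N$. Replace the more expensive subpath by the cheaper one. This gives a cheaper walk between the endpoints of the corresponding edge, with no vertex of $G$ in its interior. That walk contains a cheaper route, a contradiction.

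**Shape of the routes.** By Lemma 2(a), each edge has a route of base cost at most $6\cdot120K+119K=839K$. Base costs are integers, so $P_e$ also has base cost at most $839K$. As $839<7\cdot120$, it has at most six border links.

After removing its end links, $P_e$ thus consists of at most seven ***runs***, separated by single border links. Each run is a path of at most $839K$ inner links.

**Counting.** Let $\Gamma=O(k^4)$ be the bound of Lemma 2(b) for $\ell=1678K$. Fix an edge $e$, and suppose that $P_e$ and $P_{uv}$ share a node $z$.

Start at the first node of the run of $P_e$ that contains $z$, and walk along this run to $z$. Then follow $P_{uv}$ to its node adjacent to $u$. This walk has at most six border links, and they divide it into parts with at most $1678K$ inner links each.

There are at most seven possible starting nodes, and $N$ has maximum degree at most $4$. So the number of nodes at which such a walk can end is at most
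$$7\sum_{i=0}^{6}\Gamma\,(4\Gamma)^i=O(k^{28}).$$

Let $V_e$ be the set of vertices of $G$ adjacent to these nodes. Then $|V_e|=O(k^{28})$ and $u\in V_e$. By symmetry, $v\in V_e$ as well.

Finally, color the edges of $G$ greedily with $k+1$ colors so that edges that cross in $\mathcal D$ get different colors. Each color class is planar. Hence $V_e$ spans at most $3(k+1)|V_e|=O(k^{29})$ edges. ∎

### Phase 3. Draw the routes in a strip system

**Lemma 6.** *Given a consistent family of routes, one for each edge, one can compute in polynomial time a simple drawing of $G$ in a strip system of $N^+$. In this drawing, two edges cross only if their routes share a node of $N$.*

*Proof.* In each strip, draw as many disjoint parallel ***lanes*** as there are routes using its link, and give one lane to each of these routes. View the disks as round.

In the disk of a node, join the two lanes of each passing route by a straight chord. In the disk of a vertex, join each lane to the center by a radius. Choose the lane ends generically, so that no three chords between them cross at one point.

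Every assignment of lanes now gives a drawing of $G$. All its crossings lie in disks of nodes, and two edges have at most one common point in each disk.

Suppose that edges $e$ and $e'$ have two common points, in the disks of $x$ and $y$. At least one of $x,y$ is a node, because $G$ has no parallel edges. By consistency, both routes contain the same path from $x$ to $y$. Exchange the lanes of $e$ and $e'$ on every link of this path.

The set of chords or radii changes only in the disks of $x$ and $y$, and only if the disk belongs to a node. In such a disk, two crossing chords $ab$ and $cd$ are replaced by the disjoint chords $ad$ and $cb$.

A third chord crosses the new pair at most as often as the old pair. Indeed, the old pair is the union of a path from $a$ to $d$ and a path from $c$ to $b$, which meet only at the old crossing. A chord that separates the ends of either path must cross it.

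The exchange therefore decreases the total number of crossings. Initially this number is at most $|V(N)|\,|E(G)|^2$, so polynomially many exchanges lead to a simple drawing. ∎

*Proof of Theorem 1.* Apply Lemma 6 to the routes of Lemma 5. The resulting drawing is simple. Each edge crosses $O(k^{29})$ other edges, and each of them once. The vertices have not moved, the strip system can be arbitrarily thin, and all three phases take polynomial time. ∎

## 4 Graphs Whose Simple Drawings Need More Crossings

The next theorem shows that simplicity can cost a constant factor larger than one.

**Theorem 7.** *For every $k\ge4$, we have $f(k)\ge\lfloor(5k-4)/3\rfloor$.*

*Proof.* Let $b=\lfloor(k-1)/3\rfloor$. Checking the three residues of $k$ modulo $3$ gives
$$\min\{2k-b-2,\;k+2b\}=\lfloor(5k-4)/3\rfloor.$$

**The graph.** In a disk, take $k+2b$ noncrossing ***long chords*** from the top to the bottom. From left to right, call them
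$$e,\ a_1,\dots,a_b,\ c_1,\dots,c_{k-2},\ a'_b,\dots,a'_1,\ e'.$$
The chords $e,a_1,\dots,a_b$ share their top endpoint $s$, and $e',a'_1,\dots,a'_b$ share their top endpoint $s'$. All other endpoints are distinct.

Around the bottom endpoint of $e$, add $k-b-1$ nested ***short chords*** that cross only $e$. Add an interior vertex $h$ to the left of $e$. Join it to $k-1$ new boundary vertices to the left of $e$, away from the short chords. Make the same additions symmetrically at $e'$, with a vertex $h'$, and add the edge $hh'$. Call all edges introduced so far ***light***.

Insert a new boundary vertex between every two consecutive ones. Join all boundary vertices in a cycle, and join each of them to a new vertex outside the disk. This forms a wheel. Replace every edge of the wheel by $t$ parallel paths of length two, where $t$ is large in terms of $k$. Let $G$ be the resulting graph.

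**A $k$-plane drawing.** Draw the paths of the wheel without crossings, and draw $hh'$ across the long chords.

Now reroute $a_1,\dots,a_b$ as a parallel bundle. The bundle leaves $s$ on the left of $e$ and passes to the left of $h$, crossing the $k-1$ edges from $h$ to the boundary. It then crosses $e$ between $hh'$ and the short chords, and continues to the bottom endpoints. Reroute $a'_1,\dots,a'_b$ symmetrically. The crossings are as follows, with the same counts on the right side.

- Each $a_i$ has $(k-1)+1=k$ crossings.
- The edge $e$ has $(k-b-1)+b+1=k$ crossings.
- The edge $hh'$ crosses only $e$, $e'$ and the chords $c_j$, so it has $k$ crossings.
- Every remaining edge has at most $b$ crossings.

**Simple drawings.** Consider a simple drawing of $G$, viewed on the sphere. We may assume that every edge has fewer than $2k$ crossings.

For each edge of the wheel in turn, choose one of its $t$ paths that crosses no light edge and no previously chosen path. This is possible for large $t$, since the number of excluded paths is bounded in terms of $k$. The chosen paths form a crossing-free subdivision of the wheel.

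A wheel is $3$-connected, so its faces are uniquely determined. One face $\Delta$ is bounded by the rim. Every other face has at most one vertex incident to light edges on its boundary. Hence all chords lie in $\Delta$, and so does the tree formed by the edges at $h$ and $h'$.

The chord $e$ divides $\Delta$ into a left and a right side. If $h$ lies on the right side, then $e$ is crossed by the $k-1$ edges from $h$ to the boundary and by its $k-b-1$ short chords. This gives $2k-b-2$ crossings. The same holds for $e'$ if $h'$ lies on its left side.

It remains to consider the case that $h$ is left of $e$ and $h'$ is right of $e'$. Two long chords with a common endpoint do not cross, as the drawing is simple. Any other two have non-alternating endpoints on the rim. They therefore cross an even number of times, and hence not at all.

Consequently, each of the $k+2b$ long chords separates $h$ from $h'$ in $\Delta$, and $hh'$ crosses all of them. In every case, some edge has at least $\lfloor(5k-4)/3\rfloor$ crossings. ∎

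## 5 Open Problems

1. Theorems 1 and 7 leave a wide gap, and we do not expect the exponent $29$ to be close to the truth. Is $f(k)=O(k)$?
2. Phases 2 and 3 use planarity only to count the edges spanned by a vertex set, but Phase 1 depends on it throughout. Does a polynomial bound hold on all surfaces, with an exponent independent of the genus?
3. The new drawing may change the cyclic order of the edges at a vertex. If the order must be kept, crossings between adjacent edges can be unavoidable. Can one always keep the order and obtain polynomially many crossings per edge, with every pair of edges crossing at most once, using a much smaller exponent?

## References

[1] I. Abraham, C. Gavoille, A. Gupta, O. Neiman, and K. Talwar. Cops, robbers, and threatening skeletons: Padded decomposition for minor-free graphs. *SIAM J. Comput.* 48, 2019.

[2] T. Brand, S. Felsner, H. Förster, S. Kobourov, A. Lubiw, Y. Okamoto, J. Pach, C. D. Tóth, G. Tóth, T. Ueckerdt, and P. Valtr. Rerouting curves on surfaces. In *Proc. ESA*, 2026. arXiv:2607.05362.

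[3] H.-C. Chang, J. Conroy, H. Le, L. Milenković, S. Solomon, and C. Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In *Proc. SODA*, 2024.

[4] H.-C. Chang, J. Conroy, Z. Tan, and D. W. Zheng. $O(1)$-distortion planar emulators for string graphs. Preprint, 2025.

[5] H.-C. Chang, J. Erickson, and C. Xu. Detecting weakly simple polygons. In *Proc. SODA*, pages 1655–1670, 2015.

[6] J. Davies. String graphs are quasi-isometric to planar graphs. Preprint, 2025.

[7] P. Groeneveld. Wire ordering for detailed routing. *IEEE Design & Test of Computers* 6, 1989.

[8] J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. *European J. Combin.* 66, 2017.

[9] M. Hoffmann, C.-H. Liu, M. M. Reddy, and C. D. Tóth. Simple topological drawings of $k$-planar graphs. In *Proc. Graph Drawing and Network Visualization (GD)*, 2020.

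[10] J. Pach, R. Radoičić, G. Tardos, and G. Tóth. Improving the crossing lemma by finding more crossings in sparse graphs. *Discrete Comput. Geom.* 36, 2006.

[11] S. Pupyrev, L. Nachmanson, S. Bereg, and A. E. Holroyd. Edge routing with ordered bundles. *Comput. Geom.* 52, 2016.

[12] M. Schaefer. The graph crossing number and its variants: A survey. *Electron. J. Combin.*, Dynamic Survey DS21.
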